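\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\chib}{\un{\chi}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\chibh}{\un{\hat{\chi}}}
\newcommand{\etab}{\un{\eta}}
\newcommand{\omb}{\un{\omega}}
\newcommand{\Lb}{\un{L}}
\newcommand{\Cb}{\un{C}}
\newcommand{\Phib}{\un{\Phi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\un{\mathcal{F}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
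\newcommand{\nab}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Global characteristic problem for the Einstein vacuum equations without asymptotic flatness:\\ a sharp bound on the shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Einstein vacuum equations in a strip of uniform width along a complete outgoing null cone which need not be asymptotically flat. For an expanding cone with affine parameter $v$ and suitable bounds on the angular derivatives, it suffices that the shear satisfy $\limsup v|\chih|<1/2$. No smallness is required, and the conclusion can fail when the constant equals $1/2$. When $v\chih$ and the other data are small, the solution covers the whole incoming cone. This extends the theorems of Caciotta--Nicol\`o and Li--Zhu, which require the shear to decay faster than $v^{-5/2}$ and $v^{-3/2}$ respectively.
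\end{abstract}

\section{Introduction}

Caciotta and Nicol\`o \cite{CN}, building on \cite{CK,KN}, solved the vacuum equations in the whole future development of a truncated incoming cone and a complete outgoing cone. Their data are small, and the outgoing shear $\chih$ decays faster than $r^{-5/2}$. Li and Zhu removed the smallness at the price of shortening the incoming cone. They first treated the decay of \cite{CK}, see \cite{LZ1}, and then the decay $\chih=o(r^{-3/2})$ of Bieri's spacetimes \cite{Bi}, at which the Hawking mass still has a limit \cite{LZ2}. Conformally smooth data are treated in \cite{CCW}. For small Cauchy data, slower decay is allowed in \cite{Sh1,LOW}, and Shen has reached the borderline rate \cite{Sh2,Sh3}. In the exterior solutions of \cite{Sh2} the shear is bounded by $\epsilon/r$, with $\epsilon$ sufficiently small.

Here we treat large characteristic data whose shear is of order $1/r$, and we determine the largest admissible coefficient. The cones we allow may expand with different powers of the affine parameter in different directions, so they do not approach a Minkowskian cone. What matters is that the slowest power exceeds $1/2$.

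\section{The existence theorem and the plan of its proof}

\subsection{Statement of the results}

Let $S$ be the two-sphere and $\mathring\ga$ its unit round metric. Put
\[\M(U,V)=[0,U]\times[1,V]\times S,\qquad \M(U)=[0,U]\times[1,\infty)\times S.\]
A \emph{solution} is a smooth Ricci flat metric of the form
\begin{equation}\label{metric}
g=-4\Om^2du\,dv+\ga_{ab}(d\theta^a-X^adv)(d\theta^b-X^bdv),\qquad X|_{u=0}=0.
\end{equation}
The level sets $C_u$ of $u$ are the outgoing cones, and $S_{u,v}$ are the spheres of constant $u,v$. The symbols $|\cdot|$, $\nab$, $K$ denote the tensor norm, connection and Gauss curvature of $\ga$. A hat denotes the trace-free part.

Let $\Lb=\partial_u$ and $L=\partial_v+X$. We write $\chi=\frac12\mathcal L_L\ga$ and $\chib=\frac12\mathcal L_{\Lb}\ga$ for the null second fundamental forms.\footnote{These are $\Om\chi$ and $\Om\chib$ in the notation of \cite{Ch,LZ1}.} The other connection coefficients are given by
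\begin{equation}\label{defs}
\begin{gathered}
\omega=L\log\Om,\qquad \omb=\Lb\log\Om,\\
\eta+\etab=2\nab\log\Om,\qquad \partial_uX=2\Om^2(\eta-\etab)^\sharp .
\end{gathered}
\end{equation}
Minkowski space corresponds to $\Om=1$, $X=0$, $\ga=(v-u)^2\mathring\ga$.

The initial cones are $C_0=\{u=0,\ v\ge1\}$ and $\Cb_0=\{v=1,\ 0\le u\le u_*\}$, which meet at $S_0$. \emph{Initial data} consist of smooth $(\ga,\Om)$ on both cones, agreeing on $S_0$, and a smooth one-form $\eta$ on $S_0$. They must satisfy the Raychaudhuri equations
\[L(\Om^{-2}\tr\chi)=-\Om^{-2}|\chi|^2\ \text{ on }C_0,\qquad \Lb(\Om^{-2}\tr\chib)=-\Om^{-2}|\chib|^2\ \text{ on }\Cb_0.\]
The other coefficients on the initial cones are then determined by linear ordinary differential equations.

We call $(p,p_0,\Lambda,q)$ \emph{admissible} if $q\ge6$ is an integer and
\begin{equation}\label{adm}
\tfrac12<p<p_0<1,\qquad (q-3)(p_0-p)>4\Lambda>0 .
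\end{equation}
The basic hypothesis on $C_0$ is
\begin{equation}\label{exp}
v\chi\ge p_0\ga,\qquad v|\chih|\le\Lambda .
\end{equation}
The data are measured by
\begin{align*}
J^{(q)}_{C_0}&=\sup_{C_0}\sum_{k=0}^q v^{kp}\big(v|\nab^k\chih|+|\nab^k\log\Om|\big),\\
J^{(q)}_{\Cb_0}&=\sup_{\Cb_0}\Big(|\omb|+\sum_{k=0}^q\big(|\nab^k\chibh|+|\nab^k\log\Om|\big)\Big)\\
&\quad+\|(\ga-\mathring\ga,\ \tr\chi-2,\ \tr\chib+2)\|_{C^q(S_0)}+\|\eta\|_{C^{q-1}(S_0)} .
\end{align*}

\begin{theorem}[existence theorem]\label{main}
\mbox{}

{\bf a)} Let $(p,p_0,\Lambda,q)$ be admissible. Suppose that $J^{(q)}_{C_0}<\infty$ and that \eqref{exp} holds on $C_0$ for all large $v$. Then, whatever the remaining data, there is a unique solution on $\M(U)$ for some $U\in(0,u_*]$.

{\bf b)} Given admissible parameters, $u_*<1$ and $A_0>0$, there are $R>1$ and $\varepsilon>0$ with the following property. If \eqref{exp} holds on all of $C_0$ and
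\[J^{(q)}_{C_0}\le A_0,\qquad J^{(q)}_{C_0\cap\{v\le R\}}+J^{(q)}_{\Cb_0}\le\varepsilon,\]
then one can take $U=u_*$.

{\bf c)} Given $p\in(\frac12,1)$ and $u_*<1$, there is $\varepsilon>0$ such that all data with
\[J^{(6)}_{C_0}+J^{(6)}_{\Cb_0}\le\varepsilon\]
have a unique solution on $\M(u_*)$.

\smallskip
In each case the solution has the following properties.

{\rm i)} $\log\Om$ is bounded, and the generators of every $C_u$ are future complete.

{\rm ii)} $v|\chi|+v^p(|\eta|+|\etab|)+v^{2p-1}|\chib|+v^{2p}|K|$ is bounded.

{\rm iii)} As quadratic forms, $\ga(u,v)=(1+O(v^{1-2p}))\ga(0,v)$. The eigenvalues of $v\chi$ at $(u,v,\theta)$ and at $(0,v,\theta)$ differ by $O(v^{1-2p})$.
\end{theorem}

When $v$ is an affine parameter on $C_0$, the hypothesis can be expressed through the shear.

\begin{corollary}\label{cor}
Let $\Om=1$ on $C_0$, and let $v\tr\chi\ge1$ there for large $v$. Suppose that for some $p>\frac12$ and every $k$ we have $|\nab^k\chih|=O(v^{-1-kp})$ on $C_0$. If
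\begin{equation}\label{half}
\limsup_{v\to\infty}\ \max_{S_{0,v}}\ v|\chih|<\tfrac12,
\end{equation}
then there is a solution on some $\M(U)$, $U>0$, whose outgoing cones are complete.
\end{corollary}

\begin{theorem}[optimality]\label{sharp}
There are data which satisfy all the hypotheses of Corollary \ref{cor}, except that $\max_{S_{0,v}}v|\chih|=\frac12$ for every $v$, and for which its conclusion is false. For these data $v\chi\ge\frac12\ga$ on $C_0$.
\end{theorem}

\noindent{\bf Remarks:}

a) Part c) is the counterpart of the theorem of \cite{CN}. There $S_0$ has an arbitrarily large radius $r_0$, and the radius drops by at most about one half along $\Cb_0$. The homothety $g\to r_0^{-2}g$ leads to our normalization, with $u_*$ bounded away from $1$. Hence c) is also uniform in the length of the incoming cone. It needs no decay of $\chibh$ in retarded time, and no bound on the derivatives of either shear along the generators.

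b) Some lower bound on the expansion is necessary in Corollary \ref{cor}, as the Schwarzschild horizon shows. Section \ref{S4} gives explicit cones for which the left side of \eqref{half} takes any value in $[0,\frac12)$.

c) The failure in Theorem \ref{sharp} is the formation of focal points on all the cones $C_u$ with small $u>0$, for the prescribed sections of $\Cb_0$. We do not claim a curvature singularity, or a failure for every choice of sections.

d) We do not construct a foliation normalized at infinity, as \cite{CN,LZ1,LZ2} do under their stronger decay. The theorems of \cite{LZ1,LZ2} also use fewer angular derivatives. Our results do not imply those of \cite{Sh1,Sh2,Sh3,LOW}, which concern other regions of spacetime.

\subsection{The structure of the proof}\label{SS2.2}

Fix admissible parameters and put $m=q-2\ge4$ and $\delta=2p-1>0$. By \eqref{adm} we can choose $p_1\in(p,p_0)$, $\Lambda_1>\Lambda$ and $\kappa>0$ with
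\begin{equation}\label{kappa}
(m-1)(p_1-p)\ge4\Lambda_1+2\kappa,\qquad 1-p\ge2\kappa .
\end{equation}
We write $\psi$ for $\eta$ or $\etab$, and $\Gamma$ for any of $\chi,\chib,\eta,\etab$. Define
\[y=\Om^{-2}\tr\chi,\qquad B=\dv\chi-\nab\tr\chi,\qquad \mu=K-\dv\eta,\qquad \sigma=\curl\eta .\]
The \emph{conjugate} of a quantity or an equation is obtained by exchanging underlined and non-underlined symbols. This defines $\un y,\un B,\un\mu$ and $\un\sigma=-\sigma$.

\step{Weights.} Assign the weights
\[[\Om]=0,\qquad[\chi]=1,\qquad[\chib]=\delta,\qquad[\psi]=p,\qquad[K]=2p .\]
Weights add under products, and $\nab,\nab_L,\nab_{\Lb}$ raise them by $p,1,\delta$ respectively. Here $\nab_L,\nab_{\Lb}$ are the projected covariant derivatives. Put
\[|f|_*=v^{[f]}|f|,\qquad h=v^{-2p}\ga,\qquad h_v=h|_{S_{0,v}} .\]
The rescaling
\begin{equation}\label{scale}
g\to R^{-2p}g,\qquad v\to v/R,\qquad u\to R^{-\delta}u
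\end{equation}
preserves the form \eqref{metric}, the function $\Om$, the metric $h$ and every $|f|_*$. It multiplies $\omb$ by $R^\delta$. It maps the part $v\ge R$ of $\M(U)$ onto the thinner strip $\M(R^{-\delta}U)$.

\step{Norms.} Suppose that, for some $A\ge1$,
\begin{equation}\label{geom}
\text{\eqref{exp} and }|K|_*\le A\text{ hold on all of }C_0,\qquad \inj(h_1)\ge1/A .
\end{equation}
Let $d_v$ be the distance of $h_v$. For $x\in S$ put $w_x(v,\theta)=e^{-2A\,d_v(x,\theta)}$. On $S_{u,v}$ define
\[\|f\|_x^2=\int w_x|f|_*^2\,d\mathrm{vol}_h,\qquad\|f\|=\sup_x\|f\|_x,\qquad\|f\|_{(k)}=\sum_{i\le k}\|\nab^if\| .\]
On $\M(U,V)$ define the outgoing and incoming fluxes
\[\F[f]^2=\sup_{x,u,v'}\int_1^{v'}\Big(\frac v{v'}\Big)^{\kappa}\|f\|_x^2\,\frac{dv}v,\qquad
\Fb[f]^2=\sup_{x,v}\ v^{-\delta}\int_0^U\|f\|_x^2\,du,\]
and the norms
\begin{align*}
\OO&=\sup\Big(\sum_\Gamma\|\Gamma\|_{(m-1)}+\|K\|_{(m-2)}+\|\nab^m(y,\un y)\|\\
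&\qquad\qquad+\|\nab^{m-1}(\mu,\un\mu)\|+|\log\Om|+|\omb|\Big),\\
\RR&=\F[\nab^m(\chi,\eta,\etab),\nab^{m-1}K]+\Fb[\nab^m(\chib,\eta,\etab),\nab^{m-1}K].
\end{align*}
Let $\mathcal I$ be $\OO+\RR$ evaluated on the initial cones. That is, the supremum in $\OO$ runs over both cones, $\F$ is taken at $u=0$, and $\Fb$ at $v=1$. The term $|\omb|$ is counted only at $v=1$.

\begin{proposition}[thin strips]\label{strip}
There are $U_0>0$ and $C$, depending only on $A$ and the parameters, with the following property. If the data on $C_0$ and on $\Cb_0\cap\{u\le U\}$ satisfy \eqref{geom} and $\mathcal I\le A$, and if $U\le U_0$, then the solution exists on $\M(U)$ and $\OO+\RR\le C$.
\end{proposition}

The proof of Theorem \ref{main} has two parts.

\step{First part:} We prove Proposition \ref{strip} by a bootstrap argument in $V$. This needs a local solution (Section \ref{SS3.1}), an improvement of the bound on $\OO+\RR$ (Section \ref{SS3.3}) and an extension lemma (Section \ref{SS3.4}).

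\step{Second part:} We solve the equations up to $v=R$, rescale by \eqref{scale}, and apply the proposition to what remains. In case a) the strip is made thin by shortening $\Cb_0$. In cases b) and c) it is made thin by taking $R$ large.

\subsection{A sketch of the technical parts}

An integration in $u$ gains a power of $U$. An integration in $v$ is taken with the measure $dv/v$ and gains nothing, so terms containing $v\chih$ cannot be treated as errors. However, each commutation with $\nab$ adds a copy of $\chi$ to the left side of an outgoing equation, while it raises the weight only by $p$. It therefore produces a damping of size $p_1-p$. At top order the coefficients of the shear terms do not grow with $m$, and by \eqref{kappa} the damping dominates them. The area of $(S,h_v)$ tends to infinity, which is why the norms are localized.

Several tools come from earlier work. The coupling of transport and Hodge estimates through $\mu$ is due to \cite{CK}. Energy estimates that avoid the curvature components $\alpha,\un\alpha$ are due to Luk and Rodnianski \cite{LR}. The triangular ordering of the estimates in a thin strip follows Luk \cite{Lu}. Our weights are a variant of the signatures of \cite{KR,An}, and uniformly local Sobolev norms go back to Kato \cite{Ka}. Taking more derivatives near a threshold for anisotropic exponents has a precedent in \cite{FRS}.

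\section{Technical parts of the proof}

\subsection{Local existence}\label{SS3.1}

\begin{theorem}[Rendall \cite{Re}, Luk \cite{Lu}]\label{local}
For any initial data there is a solution on $\M(u_*,V)$ for some $V>1$. For every $R<\infty$ there is also a solution on $\M(U,R)$ for some $U>0$. Solutions in the gauge \eqref{metric} are unique.
\end{theorem}

In \cite{Lu} this is stated with $\Om=1$ on the initial cones. To obtain the general case, extend the data slightly, pass to affine parameters, and apply that statement. Then solve the eikonal equation with the prescribed sections as data. This is possible near a compact part of either cone, because geodesics depend smoothly on their initial conditions.

\subsection{The equations}

The null structure equations of a vacuum metric (\cite[Chapter 1]{Ch}, \cite[Section 2.2]{LZ1}) contain the curvature components $\beta$ and $\rho$. Eliminating these by the Codazzi and Gauss equations gives
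\begin{align}
Ly&=-\tfrac12\Om^2y^2-\Om^{-2}|\chih|^2,\label{E1}\\
\nab_L\eta+\chi\cdot\eta&=B+\tr\chi\,\etab,\label{E2}\\
\nab_L\chib+\tfrac12\tr\chi\,\chib+\tfrac12\tr\chib\,\chi&=\Om^2\big(2\,\mathrm{sym}\nab\etab+2\etab\otimes\etab-K\ga\big),\label{E3}\\
L\omb&=\Om^2(K+2\eta\cdot\etab-|\eta|^2)-\tfrac12\chih\cdot\chibh+\tfrac14\tr\chi\tr\chib .\label{E4}
\end{align}
Every equation of this subsection holds together with its conjugate.

The first variation of the Gauss curvature under $\mathcal L_L\ga=2\chi$, and the curl and divergence of \eqref{E2}, give
\begin{align}
LK+\tr\chi\,K&=\dv B,\label{E5}\\
L\sigma+\tr\chi\,\sigma&=\curl B+\curl(\tr\chi\,\etab),\label{E6}\\
L\mu+\tr\chi\,\mu&=\dv(2\chih\cdot\eta-\tr\chi\,\etab).\label{E7}
\end{align}
Let $*$ denote a linear combination of contractions with $\ga$ and its area form $\epsilon$. The commutation formula is
\begin{equation}\label{comm}
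\nab_L\nab^kf+\chi^{(k)}\nab^kf=\nab^k\nab_Lf+\sum_{i=1}^k\nab^i\chi*\nab^{k-i}f .
\end{equation}
The term $i=k$ is absent when $f$ is a scalar. The operator $\chi^{(k)}$ is the sum of the actions of $\chi$ on the first $k$ indices. It is bounded below by $k$ times the least eigenvalue of $\chi$.

Apply the operator $\dv-\nab\tr$ to \eqref{E3}. It sends $-K\ga$ to $\nab K$. It sends $2\,\mathrm{sym}\nab\etab$ to $-{}^*\nab\un\sigma+2K\etab$, where ${}^*\nab_a=\epsilon_{ab}\nab^b$. Using \eqref{comm} we obtain
\begin{equation}\label{E8}
\begin{split}
\nab_L\un B_a+\tr\chi\,\un B_a+\chih^{bc}\nab_b\chibh_{ca}
={}&\Om^2(\nab K-{}^*\nab\un\sigma)_a+\chi*\nab\tr\chib+\chib*\nab\chi\\
&+\Om^2\psi*(\nab\psi+\psi*\psi+K).
\end{split}
\end{equation}

Say that $\nab^i\Gamma$ has \emph{order} $i$ and that $\nab^iK$ has order $i+1$. We use the following notation for error terms, in which powers of $\Om$ are allowed as coefficients.
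\begin{itemize}
\item $E$ is a sum of products of total order at most $m$, whose factors all have order at most $m-1$. We write $E'$ if $\chib$ does not occur.
\item $Q$ is a sum of an $E$ and of terms $\Gamma*(\text{a factor of order }m)$. We write $Q'$ if $\nab^m\chib$ occurs only through $\nab^m\tr\chib$.
\end{itemize}
Since $1+\delta=2p$, all terms of each equation have the same weight. Put
\[\Phi=\nab^{m-1}B,\qquad\Phib=\nab^{m-1}\un B,\qquad\Psi=\nab^{m-1}(K,\sigma).\]
Commuting \eqref{E1} and \eqref{E5}--\eqref{E7}, \eqref{E8} gives
\begin{align}
(\nab_L+\chi^{(m)}+\tr\chi)\nab^my&=-2\chih\cdot\nab^m(\Om^{-2}\chih)+E',\label{C1}\\
(\nab_L+\chi^{(m-1)}+\tr\chi)\nab^{m-1}\mu&=2\chih\cdot\nab^m\eta+\psi*\nab^m\chi+\chi*\nab^m\etab+E',\label{C2}\\
\nab_L\Psi&=(\dv\Phi,\curl\Phi)+Q,\label{C3}\\
(\nab_L+\chi^{(m-1)}+\tr\chi)\Phib&=\Om^2(\nab\nab^{m-1}K-{}^*\nab\nab^{m-1}\un\sigma)\notag\\
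&\quad-\chih\cdot\nab^m\chibh+Q'.\label{C4}
\end{align}
Here $\dv$ and $\curl$ act on the index of $B$, and reordering derivatives only produces terms $E$. Each $\chih\cdot f$ is a single contraction of both indices of $\chih$, so that $|\chih\cdot f|\le|\chih||f|$.

Pair \eqref{C3} with the conjugate of \eqref{C4}, and \eqref{C4} with the conjugate of \eqref{C3}. The principal terms combine into divergences:
\begin{align}
\Lb(\Om^{-2}|\Phi|^2)+L|\Psi|^2={}&\dv(\Phi*\Psi)-2\omb\,\Om^{-2}|\Phi|^2+\Phi*Q+\Psi*Q,\label{en1}\\
L|\Phib|^2+\Lb(\Om^2|\Psi|^2)={}&\dv(\Om^2\Phib*\Psi)+2\omb\,\Om^2|\Psi|^2+\Phib*Q'+\Psi*Q\notag\\
&-2\big\langle(\chi^{(m-1)}+\tr\chi)\Phib+\chih\cdot\nab^m\chibh,\ \Phib\big\rangle.\label{en2}
\end{align}
Finally, the definitions give the Hodge systems
\begin{equation}\label{hodge}
\begin{gathered}
\dv\chih=B+\tfrac12\nab\tr\chi,\qquad(\dv\eta,\curl\eta)=(K-\mu,\sigma),\\
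\dv(\Om^{-2}\chih)=\tfrac12\nab y+\Om^{-2}(B+\psi*\chi).
\end{gathered}
\end{equation}

\subsection{Improved norm estimates in a thin strip}\label{SS3.3}

In this subsection $C$ depends only on $A$ and the parameters, while $C_\Delta$ may also depend on $\Delta$. Neither depends on $V$.

\begin{proposition}\label{improve}
Assume \eqref{geom} and $\mathcal I\le A$. For each $\Delta$ there is $U_\Delta\in(0,1]$, depending only on $\Delta$, $A$ and the parameters, such that every solution on $\M(U,V)$ with $U\le U_\Delta$ and $\OO+\RR\le\Delta$ satisfies $\OO+\RR\le C$.
\end{proposition}

\begin{proof}
The inequalities on the spheres used below are proved in Lemma \ref{sob}.

\step{i) The geometry of the strip.} As long as $\frac12h_v\le h\le2h_v$, inequality \eqref{S1} bounds $|\Gamma|_*$, $|\nab\Gamma|_*$ and $|K|_*$ by $C_\Delta$. By \eqref{defs} and the conjugate of \eqref{E3},
\begin{equation}\label{du}
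|\partial_uh|_h\le C_\Delta v^{-\delta},\qquad v|\nab_{\Lb}\chi|\le C_\Delta v^{-\delta},\qquad v|\partial_uX|_{h_v}\le C_\Delta v^{-\delta}.
\end{equation}
For small $U$, continuity in $u$ then gives, throughout $\M(U,V)$,
\begin{equation}\label{bulk}
\tfrac12h_v\le h\le2h_v,\qquad v\chi\ge p_1\ga,\qquad v|\chih|\le\Lambda_1,\qquad|\log\Om|\le A+1 .
\end{equation}
By \eqref{S3}, we also have $\|E\|\le C_\Delta$.

The weight $w_x$ is locally Lipschitz. It is nonincreasing in $v$, because
\begin{equation}\label{mono}
\partial_vh_v=2v^{-2p-1}(v\chi-p\ga)\ge0 .
\end{equation}
Hence $Lw_x\le2A|X|_{h_v}w_x$. For small $U$ we obtain, almost everywhere,
\begin{equation}\label{w}
\Lb w_x=0,\qquad vLw_x\le\kappa w_x,\qquad v^p|\nab w_x|\le Cw_x .
\end{equation}

We now derive the transport estimates, using
\[\partial_v\int_{S_{u,v}}\phi\,d\mathrm{vol}_\ga=\int_{S_{u,v}}(L\phi+\tr\chi\,\phi)\,d\mathrm{vol}_\ga\]
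and its conjugate. In the incoming direction,
$\partial_u\|f\|_x\le v^{-\delta}(\|\nab_{\Lb}f\|_x+C_\Delta\|f\|_x)$. Therefore
\begin{equation}\label{Tin}
\|f\|(u,v)\le2\|f\|(0,v)+2U^{1/2}\Fb[\nab_{\Lb}f].
\end{equation}
In the outgoing direction, let $\nab_Lf+Pf=H$, where $P$ is a symmetric endomorphism satisfying
\begin{equation}\label{tau}
vP-\tfrac12v\tr\chi-[f]+p\ge\tau
\end{equation}
for a constant $\tau$. By \eqref{w}, $v\partial_v\|f\|_x+(\tau-\kappa)\|f\|_x\le\|H\|_x$. Suppose further that
\[\|H\|_x\le(\tau-2\kappa)\|f\|_x+\|G\|_x+c\qquad\text{for all }x,\]
with a constant $c$. Integrating with the factor $v^\kappa$ gives
\begin{equation}\label{Tout}
\|f\|(u,v)\le\|f\|(u,1)+\kappa^{-1/2}\F[G]+c/\kappa .
\end{equation}

\step{ii) Quantities transported along $\Lb$.} Commute the conjugates of \eqref{E3}, \eqref{E2} and \eqref{E7} at most $m-1$ times, that of \eqref{E5} at most $m-2$ times, and that of \eqref{E1} at most $m$ times. The only factors of order $m$ that appear are $\nab^m\chib$, $\nab^m\psi$ and $\nab^{m-1}K$, with bounded coefficients. Their incoming fluxes are part of $\RR$. So \eqref{Tin} gives, for small $U$,
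\begin{equation}\label{st2}
\|\chi\|_{(m-1)}+\|\etab\|_{(m-1)}+\|K\|_{(m-2)}+\|\un y\|_{(m)}+\|\nab^{m-1}\un\mu\|\le C .
\end{equation}

\step{iii) Energy estimates.} Define the spacetime norm
\[\Sb[f]^2=\sup_{x,v'}\int_1^{v'}\!\!\int_0^U\|f\|_x^2\,d\nu,\qquad d\nu=\Big(\frac v{v'}\Big)^\kappa v^{-\delta}\,du\,\frac{dv}v .\]
Then $\Sb^2\le U\F^2$ and $\Sb^2\le\kappa^{-1}\Fb^2$. Also $\F[f]\le\kappa^{-1/2}\sup\|f\|$. Since $\nab^m\tr\chib=\Om^2\nab^m\un y+E$, it follows that
\begin{equation}\label{small}
\Sb[Q]+\Sb[\Phib]\le C_\Delta,\qquad\Sb[\Phi]+\Sb[\Psi]+\Sb[Q']\le C_\Delta U^{1/2}.
\end{equation}

Multiply \eqref{en1} by $(v/v')^\kappa v^{2mp-\delta}w_x$ and integrate over $\M(u',v')$ against $du\,dv\,d\mathrm{vol}_\ga$. The future boundary terms are
\[\int_1^{v'}\Big(\frac v{v'}\Big)^\kappa\|\Om^{-1}\Phi\|_x^2(u',v)\frac{dv}v+v'^{-\delta}\int_0^{u'}\|\Psi\|_x^2(u,v')\,du,\]
and the initial terms are at most $C$. The term with $\omb$ is at most $C_\Delta U\F[\Phi]^2$. All other terms, including those where a derivative falls on the multiplier or on the area form, are bounded above by
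\[C_\Delta(\Sb[\Phi]+\Sb[\Psi])(\Sb[\Phi]+\Sb[\Psi]+\Sb[Q]).\]
By \eqref{small}, the total error is at most $C_\Delta U^{1/2}$.

Next multiply \eqref{en2} by $(v/v')^\kappa v^{2mp-1}w_x$. The boundary terms are now the incoming flux of $\Phib$ and the outgoing flux of $\Om\Psi$. Every error containing $\Psi$ or $Q'$ is at most $C_\Delta U^{1/2}$, as before. There remain the last line of \eqref{en2} and the terms in $|\Phib|^2$ coming from the multiplier and the area form. By \eqref{bulk} and \eqref{w}, they are bounded above by the $d\nu$-integral of
\[\big(2\kappa-1-2m(p_1-p)\big)\|\Phib\|_x^2+2\Lambda_1\|\nab^m\chibh\|_x\|\Phib\|_x .\]
The conjugate of \eqref{hodge} and \eqref{S5} give $\|\nab^m\chibh\|_x\le2\|\Phib\|_x+C_\Delta$. The total coefficient of $\|\Phib\|_x^2$ is then negative, by \eqref{kappa}. The remaining term $C_\Delta\|\Phib\|_x$ has integral at most $C_\Delta U^{1/2}$, since $\nu$ has mass at most $U/\kappa$. For small $U$ we conclude that
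\begin{equation}\label{st3}
\F[\Phi]+\F[\Psi]+\Fb[\Phib]+\Fb[\Psi]\le C .
\end{equation}

\step{iv) The coefficient $\eta$.} By \eqref{E2}, \eqref{st2} and \eqref{S1},
\[vL|\eta|_*+(p_1-p)|\eta|_*\le C,\]
so $|\eta|_*\le C$. For $f=\nab^{m-1}\eta$ we have $P=\chi^{(m)}$ and $[f]=mp$. If $\ell\ge p_1$ is the least eigenvalue of $v\chi$, then $\frac12v\tr\chi\le\ell+\Lambda_1$. Thus \eqref{tau} holds with
\[\tau=(m-1)(p_1-p)-\Lambda_1\ge2\kappa.\]
By \eqref{st2} and \eqref{S4}, the source satisfies $\|H\|_x\le\|\Phi\|_x+C+C\|\eta\|_{(m-2)}$. So \eqref{Tout} gives
\[\sup\|\nab^{m-1}\eta\|\le C+C\sup\|\eta\|_{(m-2)} .\]
The interpolation inequality \eqref{S2} and the pointwise bound on $\eta$ now yield $\|\eta\|_{(m-1)}\le C$. Together with \eqref{st2}, this gives $\|E'\|\le C$ and $\|\tr\chib\|_{(m)}\le C$.

\step{v) The top derivatives of $\chi$, $\etab$ and $\eta$.} By \eqref{hodge} and \eqref{S5},
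\begin{align}
\|\nab^m(\Om^{-2}\chih)\|_x&\le\|\nab^my\|_x+C\|\Phi\|_x+C,\label{h1}\\
\|\nab^m\etab\|_x&\le C\|\Psi\|_x+C,\label{h2}\\
\|\nab^m\eta\|_x&\le2\|\nab^{m-1}\mu\|_x+C\|\Psi\|_x+C .\label{h3}
\end{align}
For \eqref{C1}, the left side of \eqref{tau} is at least $m(p_1-p)+p_1+p-1$. For \eqref{C2} it is at least $m(p_1-p)$. In both cases we may take $\tau=4\Lambda_1+2\kappa$.

By \eqref{h1}, the source of \eqref{C1} is bounded by $2\Lambda_1\|\nab^my\|_x+C\|\Phi\|_x+C$. Hence \eqref{Tout} and \eqref{st3} give $\|\nab^my\|\le C$. Using \eqref{h1} again, $\F[\nab^m\chi]\le C$.

By \eqref{h2} and \eqref{h3}, the source of \eqref{C2} is bounded by
\[4\Lambda_1\|\nab^{m-1}\mu\|_x+C\big(\|\Psi\|_x+\|\nab^m\chi\|_x+1\big).\]
Hence $\|\nab^{m-1}\mu\|\le C$. Then \eqref{st3}, \eqref{h2} and \eqref{h3} bound both fluxes of $\nab^m\psi$ by $C$.

\step{vi) The coefficients $\chibh$ and $\omb$.} Commute the trace-free part of \eqref{E3} with $\nab^k$, for $0\le k\le m-1$. Here $f=\nab^k\chibh$ and $P=\chi^{(k)}+\frac12\tr\chi$, so we may take
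\[\tau=k(p_1-p)+1-p\ge2\kappa.\]
By \eqref{S4}, the source is bounded by $C(\|\nab^{k+1}\etab\|_x+\|\chibh\|_{(k-1)}+1)$, the middle term being absent for $k=0$. Induction on $k$ and \eqref{Tout} give $\|\chibh\|_{(m-1)}\le C$. The conjugate of \eqref{hodge}, \eqref{S5} and \eqref{st3} then give $\Fb[\nab^m\chib]\le C$.

Finally, \eqref{E4} gives $|L\omb|\le Cv^{-2p}$. This is integrable because $p>\frac12$, so $|\omb|\le C$. Every term of $\OO+\RR$ has now been bounded.
\end{proof}

\subsection{Bounded regions and the extension of the solution}\label{SS3.4}

In this subsection we use ordinary Sobolev norms on $(S_{u,v},\ga)$. Let $\varrho$ be either $0$ or $1/(v-u)$, assuming $u_*<1$ in the second case. For both choices the values
\begin{equation}\label{ref}
\Om=1,\qquad\psi=0,\qquad\chi=\varrho\ga,\qquad\chib=-\varrho\ga,\qquad K=\varrho^2
\end{equation}
satisfy the equations. They describe Minkowski space foliated by planes or by cones. Define
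\begin{align*}
T&=\|(\chib+\varrho\ga,\eta)\|_{H^{m-1}}+\|K-\varrho^2\|_{H^{m-2}}+\|(\nab^my,\nab^{m-1}\mu)\|_{L^2}+\|\omb\|_{L^\infty},\\
\un T&=\|(\chi-\varrho\ga,\etab)\|_{H^{m-1}}+\|(\nab^m\un y,\nab^{m-1}\un\mu)\|_{L^2}+\|\log\Om\|_{L^\infty},\\
F&=\|(\Om^{-1}\Phi,\Om\Psi)\|_{L^2},\qquad\un F=\|(\Phib,\Psi)\|_{L^2},\\
\N_m&=\sup_{u,v}(T+\un T)+\sup_u\|F\|_{L^2(dv)}+\sup_v\|\un F\|_{L^2(du)} .
\end{align*}
Let $\N^0_m$ be the same quantity on the initial cones. Here $m\ge4$ may be any integer, and $m'=\max(3,m-2)$.

\begin{lemma}\label{finite}
Consider a solution on $\M(U,V)$, with $U\le u_*$ and $V\le R$, such that
\begin{equation}\label{low}
\Delta^{-1}\mathring\ga\le\ga\le\Delta\mathring\ga,\qquad\|\Gamma\|_{H^{m'}}+\|K\|_{H^{m'-1}}+|\log\Om|+|\omb|\le\Delta .
\end{equation}
Then $\N_m\le C\N_m^0$, where $C$ depends only on $\Delta,R,u_*,m$.
\end{lemma}

\begin{proof}
Expand each equation around the values \eqref{ref}. The terms containing no difference from these values cancel, since \eqref{ref} is a solution. Apply the proof of \eqref{S3} to the remaining products, with the powers of $\varrho$ as bounded coefficients. Every product without a factor of order $m$ is then bounded in $L^2$ by $C(T+\un T)$. By \eqref{hodge} and \eqref{S5},
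\begin{equation}\label{top}
\begin{split}
\|(\nab^m\chi,\nab^m\psi,\nab^{m-1}K)\|_{L^2}&\le C(T+\un T+F),\\
\|(\nab^m\chib,\nab^m\psi,\nab^{m-1}K)\|_{L^2}&\le C(T+\un T+\un F).
\end{split}
\end{equation}
Each quantity in $T$ has an equation along $L$ that does not contain $\nab^m\chib$. Each quantity in $\un T$ has an equation along $\Lb$ that does not contain $\nab^m\chi$. These equations, and the sum of \eqref{en1} and \eqref{en2}, give
\begin{gather*}
\partial_vT\le C(T+\un T+F),\qquad\partial_u\un T\le C(T+\un T+\un F),\\
\partial_uF^2+\partial_v\un F^2\le C(T+\un T+F+\un F)^2 .
\end{gather*}
Multiply $T,\un T,F,\un F$ by $e^{-n(u+v)}$. Let $Z$ be the supremum term and $Y$ the sum of the flux terms in the resulting weighted version of $\N_m$. For large $n$, the third inequality gives $Y\le C(\N_m^0+Z)$. The first two give
\[Z\le C(\N_m^0+n^{-1}Z+n^{-1/2}Y).\]
These constants do not depend on $n$. Fixing $n$ large proves the lemma.
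\end{proof}

\begin{lemma}[extension]\label{extend}
Let $V<\infty$. A solution on $[0,U]\times[1,V)\times S$ that satisfies \eqref{low} with $m'=3$ extends to $\M(U,V')$ for some $V'>V$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{finite} with $\varrho=0$ and $m=5,6,\dots$ in turn. This bounds all $\nab^k\Gamma$ and $\nab^kK$. Then $\partial_u\ga=2\chib$, \eqref{defs}, \eqref{E4} and its conjugate bound all angular coordinate derivatives of
\[\ga,\qquad\log\Om,\qquad W=(\chi,\etab,\omega,X),\qquad W'=(\chib,\eta,\omb).\]

Suppose that all derivatives of these quantities with fewer than $n$ factors $\partial_u,\partial_v$, and any number of angular factors, are bounded. The definitions of $\chi,\chib,\omega,\omb$ bound the derivatives of $\ga$ and $\log\Om$ with $n$ such factors. The equations for $\partial_uW$ and $\partial_vW'$ do the same for $W$ and $W'$, with the exception of $\partial_v^nW$ and $\partial_u^nW'$.

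The right sides of the equations for $W$ along $\Lb$ contain no derivatives of $W$. The same is true for $W'$ along $L$. Hence $\partial_v^nW$ and $\partial_u^nW'$ satisfy linear transport equations whose coefficients and sources have bounded angular derivatives. This closes the induction, and the solution extends smoothly to $v=V$.

Now apply Theorem \ref{local} to the data on $\{v=V\}$ and $C_0\cap\{v\ge V\}$. The two solutions join smoothly, because on $\{v=V\}$ their $v$-derivatives are determined by the same transport equations and the same values on $C_0$.
\end{proof}

\subsection{The estimates on the initial cone}

\begin{lemma}\label{data}
Suppose that \eqref{exp} holds on all of $C_0$ and that $J^{(q)}_{C_0}\le A_0$. Suppose that the quantity
\[\sum_{k\le q}|\nab^k\chi|_*+\sum_{k\le q-1}|\nab^k(\eta,\etab)|_*+\sum_{k\le q-2}\big(|\nab^kK|_*+|\nab^k\chib|_*\big)\]
is at most $A_0$ on $S_0$. Then it is bounded on $C_0$ by a constant depending only on $A_0$ and the parameters.
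\end{lemma}

\begin{proof}
We have $y>0$, and \eqref{E1} gives $L(1/y)\ge\frac12\Om^2$. Hence $vy\le C$.

If $\nab_Lf+Pf=H$ with $vP-[f]\ge\tau>0$, then $vL|f|_*+\tau|f|_*\le|H|_*$. So $|f|_*$ is bounded whenever $|H|_*$ is. Apply this to the rows of the following table in order, and with increasing $k$ in each row. In \eqref{E2}, substitute $\etab=2\nab\log\Om-\eta$.
\[
\begin{array}{llll}
f&\text{range}&\text{equation}&\tau\\ \hline
\nab^ky&1\le k\le q&\eqref{E1}&(k+2)p_0-1-kp\\
\nab^k\eta&k\le q-1&\eqref{E2}&(k+3)p_0-(k+1)p\\
\nab^kK&k\le q-2&\eqref{E5}&(k+2)(p_0-p)\\
\nab^k\tr\chib&k\le q-2&\eqref{E3}&(k+2)p_0-\delta-kp\\
\nab^k\chibh&k\le q-2&\eqref{E3}&(k+1)p_0-\delta-kp
\end{array}
\]
Each $\tau$ is positive, since $p_0>p>\frac12$ and $p>\delta$. By \eqref{comm}, each source is a polynomial in $\Om^{\pm2}$, in quantities controlled by $J^{(q)}_{C_0}$, and in quantities already estimated.
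\end{proof}

Since $m=q-2$, this lemma and \eqref{mass} bound the part of $\mathcal I$ on $C_0$. The loss of two derivatives occurs only on the initial cones.

\subsection{Completion of the proofs}

\step{Proof of the first part (Proposition \ref{strip}).} Let $C$ be the constant of Proposition \ref{improve}. Put $\Delta=2\max(C,A)$ and $U_0=U_\Delta$. Let $V_*$ be the supremum of those $V$ for which the solution exists on $\M(U,V)$ with $\OO+\RR\le\Delta$.

The norms are continuous in $V$, so Theorem \ref{local} gives $V_*>1$. By Proposition \ref{improve}, $\OO+\RR\le\Delta/2$ for all $V<V_*$. Suppose that $V_*<\infty$. The weights are then bounded above and below, and together with \eqref{bulk} this gives \eqref{low} with $m'=3$. Lemma \ref{extend} and continuity contradict the definition of $V_*$. Hence $V_*=\infty$. \qed

\step{Proof of the second part (Theorem \ref{main}).}

a) Choose $R$ so that \eqref{exp} holds for $v\ge R$. Theorem \ref{local} gives a solution on some $\M(U,R+1)$. Rescale by \eqref{scale} and take the image of $\{v=R\}$ as the new incoming cone. By smoothness and Lemma \ref{data}, the new data satisfy \eqref{geom} and $\mathcal I\le A$ for some finite $A$. Decreasing $U$ does not increase $\mathcal I$, so Proposition \ref{strip} applies for small $U$. The two solutions agree on their overlap, by uniqueness.

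b) Lemma \ref{data}, Lemma \ref{injl} and \eqref{mass} give bounds on $C_0$ that are independent of $R$ and invariant under \eqref{scale}. On $v=R$ the Minkowskian values satisfy
\[|\chi|_*+|\chib|_*+|K|_*\le4(1-u_*)^{-2}.\]
We can therefore fix $A$, independently of $R$, with the following property. The rescaled data satisfy \eqref{geom} and $\mathcal I\le A$ as soon as the data on $v=R$ are close enough to the Minkowskian ones. Now fix $R$ with $u_*R^{-\delta}\le U_0(A)$.

Take $\varrho=1/r$, where $r=v-u\ge1-u_*$. On $C_0\cap\{v\le R\}$ and on $\Cb_0$, use the triangular system of Lemma \ref{data} and its conjugate, together with \eqref{E4}. These are ordinary differential equations on compact intervals, on which the Minkowskian solution is regular. Hence $\N^0_m\le C_R\varepsilon$.

On $\M(u_*,V)$, with $V\le R$, assume that $\N_m\le1$ and $\frac12\mathring\ga\le r^{-2}\ga\le2\mathring\ga$. Lemma \ref{finite} gives $\N_m\le C_R\varepsilon$. Since
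\[\partial_u(r^{-2}\ga)=2r^{-2}(\chib+\varrho\ga),\]
we also have $|r^{-2}\ga-\mathring\ga|\le C_R\varepsilon$. Both assumptions are improved for small $\varepsilon$. By Theorem \ref{local} and Lemma \ref{extend}, the solution exists beyond $v=R$.

By \eqref{top}, every term of the rescaled norm $\mathcal I$ on $v=R$ differs from its Minkowskian value by at most $C_R\varepsilon$. Choose $\varepsilon$ small in terms of $R$. Proposition \ref{strip} then gives the solution on $\M(u_*)$.

c) The parameters $p_0=\frac{1+p}2$, $\Lambda=\frac{1-p}4$, $q=6$ are admissible. By \eqref{E1}, the function $z=vy/2$ satisfies on $C_0$
\begin{equation}\label{ric}
v\partial_vz=z-\Om^2z^2-\tfrac12\Om^{-2}v^2|\chih|^2 .
\end{equation}
For a suitable absolute constant $C$ and small $\varepsilon$, the interval $|z-1|\le C\varepsilon$ is invariant and contains the initial values. Hence \eqref{exp} holds on all of $C_0$, and b) applies.

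In all three cases, ii) and the bound on $\log\Om$ follow from the bound on $\OO$ and \eqref{S1}. The field $\Om^{-2}L$ is geodesic, so the generators of $C_u$ are complete. Property iii) follows by integrating \eqref{du}. \qed

\step{Proof of Corollary \ref{cor}.} Choose $\Lambda\in(0,\frac12)$ with $v|\chih|\le\Lambda$ for large $v$. For such $v$ we have $z\ge\frac12$, and \eqref{ric} gives
\[v\partial_vz\ge\tfrac14-\tfrac12\Lambda^2-(z-\tfrac12)^2 .\]
By comparison, $\liminf\min_Sz\ge\frac12+(\frac14-\frac12\Lambda^2)^{1/2}$. The eigenvalues of $v\chi$ are $z\pm v|\chih|/\sqrt2$. The lower limit of the smaller one is therefore at least
\[\tfrac12+\big(\tfrac14-\tfrac12\Lambda^2\big)^{1/2}-\Lambda/\sqrt2,\]
which exceeds $\frac12$ precisely because $\Lambda<\frac12$. Thus \eqref{exp} holds for large $v$ with some $p_0\in(\frac12,1)$. Decrease $p$ so that $\frac12<p<p_0$, choose $q$ to satisfy \eqref{adm}, and apply Theorem \ref{main} a). \qed

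\section{Examples and the optimality of the constant}\label{S4}

\subsection{Cones with anisotropic expansion}

Let $d\vartheta^2+\rho(\vartheta)^2d\varphi^2$ be a smooth metric of revolution on $S$. Let $\alpha(\vartheta)\in[0,\frac\pi4]$ be smooth and equal to $\frac\pi4$ near the poles. On $C_0$ put $\Om=1$ and
\begin{equation}\label{ex}
\ga=v^{2s_1}d\vartheta^2+v^{2s_2}\rho^2d\varphi^2,\qquad s_1=\tfrac12+\tfrac{\cos\alpha}{\sqrt2},\qquad s_2=\tfrac12+\tfrac{\sin\alpha}{\sqrt2}.
\end{equation}
This is smooth, since $s_1=s_2=1$ near the poles. The eigenvalues of $v\chi$ are $s_1\ge1$ and $s_2\ge\frac12$. The Raychaudhuri equation reads $s_1^2+s_2^2=s_1+s_2$, and it holds. Moreover
\[v\tr\chi>1,\qquad v|\chih|=\tfrac12(\cos\alpha-\sin\alpha).\]

Use the orthonormal frame $e_1=v^{-s_1}\partial_\vartheta$, $e_2=v^{-s_2}\rho^{-1}\partial_\varphi$. All components depend only on $(v,\vartheta)$, and the only connection coefficient is $e_1\log(v^{s_2}\rho)$. Since $s_1\ge1$ and $\chih$ vanishes near the poles, induction on $k$ gives
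\[|\nab^k\chih|\le C_kv^{-1-k}(1+\log v)^k .\]
So the hypothesis on the angular derivatives holds for every $p<1$.

If $\min\alpha>0$, Corollary \ref{cor} applies with any incoming data. Wherever $\alpha\ne\frac\pi4$, the conformal class of $\ga$ degenerates like a power of $v$. By Theorem \ref{main} iii), the same happens on every $C_u$.

\subsection{Proof of Theorem \ref{sharp}}

In \eqref{ex} take $\rho=1$ and $\alpha=0$ on the band $|\vartheta|\le1$. Then $\max v|\chih|=\frac12$, and the other conditions on $C_0$ hold. Let $c(\vartheta)\in[0,1]$ be smooth, equal to $1$ on the band and to $0$ near the poles. On $\Cb_0$, with $u_*=\frac14$, prescribe
\[\ga=d\vartheta^2+\rho^2d\varphi^2,\qquad\Om^2=1+2u\,c(\vartheta)\cos\varphi,\]
and take $\eta=0$ on $S_0$. The Raychaudhuri equation holds because $\chib=0$.

Over the band these are the data of the plane wave
\[g_0=-4\,dw\,dv+v^{1+\sqrt2}d\vartheta^2+v\,d\varphi^2,\qquad w\ge0,\quad v\ge1,\]
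with $C_0=\{w=0\}$ and
\[S_{u,1}=\{v=1,\ w=u+u^2\cos\varphi\}.\]
The metric $g_0$ is Ricci flat, since its only nontrivial Einstein equation is the Raychaudhuri equation.

Let $\mathcal P$ be the future domain of dependence, in the plane wave, of the part $|\vartheta|<1$, $w<\frac18$ of the initial cones. Causal curves satisfy $v^{1+\sqrt2}\dot\vartheta^2\le4\dot w\dot v$. By the Cauchy--Schwarz inequality, along a causal curve in $0\le w<\frac18$ the coordinate $\vartheta$ changes by at most
\[2\Big(\frac18\int_1^\infty v^{-1-\sqrt2}\,dv\Big)^{1/2}<1 .\]
Hence, for small $u>0$, the whole null geodesic
\[\ell_u=\{w=u+u^2,\ \vartheta=\varphi=0,\ v\ge1\}\]
lies in the interior of $\mathcal P$, relative to the quadrant $w\ge0$, $v\ge1$.

Along the outgoing null geodesics normal to $S_{u,1}$, the parameter $v$ is affine and $v\,d\varphi/dv$ is constant. Orthogonality to $S_{u,1}$ gives $d\varphi/dv=-2u^2\sin\varphi_0$ at $v=1$. Therefore
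\[\varphi(v)=\varphi_0-2u^2\sin\varphi_0\,\log v .\]
The value $\varphi_0=0$ gives $\ell_u$. The corresponding Jacobi field is $(1-2u^2\log v)\,\partial_\varphi$. So $\ell_u$ has a focal point of $S_{u,1}$ at $v=\exp(1/(2u^2))$.

Suppose now that the conclusion of Corollary \ref{cor} held on some $\M(U)$. This would be a globally hyperbolic development of the data, since $u$ and $v$ are monotone along causal curves and each $\M(U,V)$ is compact. We use the geometric uniqueness theorem, which follows from the local uniqueness in \cite{Re} and the construction of \cite{CG}: globally hyperbolic vacuum developments of parts of a data set embed isometrically, and compatibly with the data, in its maximal development.

For small $u\in(0,U)$, the geodesic $\ell_u$ and a generator of $C_u\subset\M(U)$ have the same initial point and direction. They therefore coincide in the maximal development. But the generator is complete and has no focal point of $S_{u,1}$, because $\ga$ is nondegenerate on $C_u$. This is a contradiction. \qed

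\section{Appendix: inequalities on the spheres}

Throughout we assume \eqref{geom}. The metric $h_v$ has curvature $v^{2p}K$, which is bounded by $A$ in absolute value. By Bishop's comparison theorem,
\begin{equation}\label{mass}
\int w_x\,d\mathrm{vol}_{h_v}\le2\pi\int_0^\infty e^{-2At}\,\frac{\sinh(\sqrt A\,t)}{\sqrt A}\,dt\le\frac{2\pi}3 .
\end{equation}

\begin{lemma}\label{injl}
$\inj(h_v)\ge1/A$ for all $v\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\inj(h_V)<1/A$. Geodesics shorter than $\pi/\sqrt A$ have no conjugate points, and $2/A<\pi/\sqrt A$. By Klingenberg's lemma there is a geodesic loop of length less than $2/A$. That is, there are $x$ and $\xi_V\ne0$ with $\exp_x^{h_V}\xi_V=x$.

The implicit function theorem continues $\xi_V$ to solutions of $\exp_x^{h_v}\xi_v=x$ for decreasing $v$. By the first variation formula and \eqref{mono}, the length of the loop does not increase as $v$ decreases. The continuation therefore reaches $v=1$. Moreover $\xi_v$ never vanishes, since $0$ is an isolated solution for every $v$, locally uniformly in $v$. Thus $h_1$ has a geodesic loop shorter than $2/A$, which contradicts \eqref{geom}.
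\end{proof}

Put $N_k=\sum_\Gamma\|\Gamma\|_{(k)}+\|K\|_{(k-1)}$. Write $\mathcal D\xi=(\dv\xi,\curl\xi)$ if $\xi$ is a one-form, and $\mathcal D\xi=\dv\xi$ if $\xi$ is a symmetric trace-free two-tensor.

\begin{lemma}\label{sob}
Let $\frac12h_v\le h\le2h_v$ on $S_{u,v}$, let $m\ge4$, and put $m'=\max(3,m-2)$. For $t>0$ and $1\le i\le k\le m-1$,
\begin{gather}
C^{-1}\|f\|\le\sup|f|_*\le C\|f\|_{(2)},\qquad\|f*f'\|\le C\|f\|_{(1)}\|f'\|_{(1)},\label{S1}\\
\|f\|_{(k-1)}\le t\|\nab^kf\|+C_t\|f\|,\label{S2}\\
\|E\|\le C(N_{m'},\sup|\log\Om|)\,N_{m-1},\label{S3}\\
\|\nab^i\chi*\nab^{k-i}f\|\le C\|\chi\|_{(m-1)}\|f\|_{(k-1)},\label{S4}\\
\|\nab^m\xi\|_x\le2\|\nab^{m-1}\mathcal D\xi\|_x+C\|\nab^{m-1}\xi\|+C\!\!\sum_{j+l=m-2}\!\!\|\nab^jK*\nab^l\xi\| .\label{S5}
\end{gather}
The constants depend on $A$ and $m$, and in \eqref{S5} also on $\sup|K|_*$. In \eqref{S3} only the fields occurring in $E$ need be counted. The same inequalities hold for the ordinary Sobolev norms of a metric uniformly equivalent to $\mathring\ga$.
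\end{lemma}

\begin{proof}
By Lemma \ref{injl} and the curvature bound, the $h_v$-balls $D_x$ of radius $1/(2A)$, with the metric $h$, are uniformly bi-Lipschitz to a Euclidean disc. The norm $\|f\|$ is equivalent to the supremum over $x$ of the $L^2(D_x)$ norm of $|f|_*$. One direction holds because $w_x\ge e^{-1}$ on $D_x$. The other follows from \eqref{mass} and
\[\int w_x|f|_*^2\le C\int w_x(\theta)\Big(\int_{D_\theta}|f|_*^2\Big)d\mathrm{vol}_h(\theta).\]
Kato's inequality gives $|d|f|_*|_h\le|\nab f|_*$. So \eqref{S1} follows from the scalar embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ on a disc.

Since $|dw_x|_h\le Cw_x$, integration by parts gives
\[\|\nab f\|_x^2\le C\|f\|_x\big(\|\nab^2f\|_x+\|\nab f\|_x\big).\]
Induction and Young's inequality yield \eqref{S2}.

For \eqref{S3}, let the factors of a product have orders $i_1\ge i_2\ge\cdots$. If $i_2\le1$, estimate the first factor in $L^2$ and the others in $L^\infty$. If $i_2\ge2$, then $i_1+1\le m-1$ and $i_2+1\le m'$, and the remaining orders are at most $m-4$. In this case estimate the first two factors in $L^4$ and the others in $L^\infty$.

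For \eqref{S4}, use $L^\infty\times L^2$ if $i=1$, use $L^4\times L^4$ if $2\le i\le m-2$, and use $L^2\times L^\infty$ if $i=m-1$.

For \eqref{S5}, put $\Xi=\nab^{m-1}\xi$, and let $\mathcal D$ and the Hodge dual act on the indices of $\xi$. Pointwise,
\[|\nab\Xi|^2=c\,|\mathcal D\Xi|^2-\epsilon^{ab}\langle\nab_a\Xi,\nab_b{}^*\Xi\rangle,\]
with $c=1$ for one-forms and $c=2$ for two-tensors. The last term equals $\dv(\Xi*\nab\Xi)+K\,\Xi*\Xi$. Integrating against $w_x$ gives
\[\|\nab\Xi\|_x^2\le2\|\mathcal D\Xi\|_x^2+\tfrac12\|\nab\Xi\|_x^2+C\|\Xi\|_x^2 .\]
Commuting $\mathcal D$ with $\nab^{m-1}$ produces the last sum in \eqref{S5}.

For the unweighted norms, repeat these arguments with $w_x=1$ and a fixed finite cover of $S$.
\end{proof}

\end{document}
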